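\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\mat}{\operatorname{Mat}}

\begin{document}

\title[Long division and common divisors]
{Long division and common divisors of $f^k-1$ and $g^k-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ailon and Rudnick that for
multiplicatively independent complex polynomials $f$ and $g$, all the
polynomials $\gcd(f^k-1,g^k-1)$ divide a fixed nonzero polynomial $h$.
We write $h$ down as a determinant, using only division with remainder
and complex conjugation. No Galois theory or theory of algebraic curves
is needed. We also prove the matrix version of the theorem, without
appeal to the finiteness of torsion points on curves.
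\end{abstract}

\maketitle

\section{Introduction}

Let $f$ and $g$ be non-constant polynomials with complex coefficients.
Our aim is to explain, by the simplest means we can, why $f^k-1$ and
$g^k-1$ have few common factors. They have many if $f$ and $g$ are powers
of one polynomial, so a hypothesis is needed. Two nonzero elements $x,y$
of a field are called {\em multiplicatively independent} if $x^ay^b\neq 1$
for all $(a,b)\in\Z^2$ other than $(0,0)$. For non-constant polynomials
this just says that $f^a\neq g^b$ for all $a,b\geq 1$.

The main result of Ailon and Rudnick \cite[Theorem 1]{AR} is:

\begin{thm}\label{scalar}
For multiplicatively independent non-constant $f,g\in\C[t]$, there is a
nonzero $h\in\C[t]$ with
$$
\gcd(f^k-1,g^k-1)\mid h \qquad\text{for all } k\geq 1 \;.
$$
Moreover, when $f-1$ and $g-1$ are coprime, so are $f^k-1$ and $g^k-1$
for every $k$ outside finitely many progressions $d_i\N$ with $d_i\geq 2$.
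\end{thm}

At a common zero of $f^k-1$ and $g^k-1$, the values of $f$ and $g$ are
roots of unity, and the difficulty is to show that this happens at only
finitely many points. In \cite{AR} this is quoted from the theorem of
Ihara, Serre and Tate on torsion points on curves \cite{L}. Short proofs
of that theorem combine the Galois action on roots of unity with
B\'ezout's theorem \cite{L,BS} or with the pigeonhole principle \cite{S}.

Pakovich and Shparlinski \cite{PS} discovered that it is enough to use
the condition $|f|=|g|=1$. The case $f=t$ of this system had been treated
by Corvaja, Masser and Zannier \cite{CMZ}. The argument of \cite{PS}
intersects a curve with its complex conjugate. It relies on the theorems
of B\'ezout and L\"uroth, a bound for the number of singular points, and
the parametrization of real curves of genus zero, and it describes the
exceptional pairs in terms of Blaschke products. Orevkov and Pakovich
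\cite{OP} improved the bound on the number of solutions to
$2\deg f\deg g$, and corrected the list of exceptional pairs of
polynomials. Both papers deal with arbitrary rational functions.

From these works we take the ideas of passing to the unit circle and of
conjugating. Our contribution is that for polynomials, all the remaining
tools can be dropped. Long division produces a determinant which vanishes
wherever $|f|=|g|=1$, and a look at one point shows that it is not
identically zero. This determinant is itself the polynomial $h$. The
complete proof is in section~\ref{sec:scalar}.

We next turn to matrices. For $B\in\mat_r(\C[t])$, write $\gcd(B)$ for
the greatest common divisor of the entries of $B$. A matrix $A$ is called
{\em primitive} if $\gcd(A-I)=1$. The following is \cite[Theorem 3]{AR}:

\begin{thm}\label{matrix}
Suppose that $A\in\mat_r(\C[t])$ has $\det A\neq 0$ and that, over the
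algebraic closure of $\C(t)$, one of the following holds:
\begin{enumerate}
\item $A$ cannot be diagonalized;
\item some two eigenvalues of $A$ are multiplicatively independent.
\end{enumerate}
Then the polynomials $\gcd(A^k-I)$, $k\geq 1$, all divide one nonzero
$h\in\C[t]$. Moreover, when $A$ is primitive, so is $A^k$ for every $k$
outside finitely many progressions $d_i\N$ with $d_i\geq 2$.
\end{thm}

Note that here the definition of independence must involve all integer
exponents, as $A=\operatorname{diag}(t,1)$ shows.

For matrices the unit circle no longer suffices, and we need one
arithmetic fact, the irreducibility of the cyclotomic polynomials. We use
it in section~\ref{sec:sums} to prove a weak form of a known result on
sums of roots of unity, from which Theorem~\ref{matrix} is deduced in
section~\ref{sec:matrix}. Neither of these sections is needed for
Theorem~\ref{scalar}.

\section{Proof of theorem \ref{scalar}}\label{sec:scalar}

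Write $D_k=\gcd(f^k-1,g^k-1)$. Choose positive powers $F$ of $f$ and $G$
of $g$ having the same degree $n$. At a zero of $D_k$, the values of $F$
and $G$ are roots of unity. If $G/F$ is a constant, then by independence
it is not a root of unity, so $D_k=1$ for all $k$ and we are done.
Otherwise $G\nmid F$, because the degrees are equal, and so the rational
function $G/F$ has a zero $t_0\in\C$.

For $0\leq i<n$, divide $t^iG$ by $F$. The quotient and the remainder
both have degree less than $n$. In terms of the column vector
$v=(1,t,\dots,t^{n-1})^{T}$, these $n$ divisions read
\begin{equation}\label{division}
Gv=(FQ+R)\,v
\end{equation}
with constant matrices $Q,R\in\mat_n(\C)$. Let $\overline Q,\overline R$
be their entrywise complex conjugates, and define
\begin{equation}\label{def h}
h=\det\bigl(FI-G(\overline Q+F\overline R)\bigr)\in\C[t] \;.
\end{equation}
Then $h\neq 0$, since the rational function
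$$
\frac{h}{F^n}=\det\Bigl(I-\frac GF\,(\overline Q+F\overline R)\Bigr)
$$
takes the value $1$ at $t_0$.

Let $s$ be a zero of $D_k$, of multiplicity $e$. The complex conjugates
of $F(s)$ and $G(s)$ are $1/F(s)$ and $1/G(s)$. So if we evaluate
\eqref{division} at $s$, conjugate, and multiply by $F(s)G(s)$, we get
$$
F(s)\,\overline{v(s)}
=G(s)\bigl(\overline Q+F(s)\overline R\bigr)\,\overline{v(s)} \;.
$$
As $v(s)\neq 0$, this gives $h(s)=0$. Since $X^k-1$ has simple roots,
$f^k-1$ and $f-f(s)$ vanish to the same order at $s$, and likewise for
$g$. Thus $f\equiv f(s)$ and $g\equiv g(s)$ modulo $(t-s)^e$. By
\eqref{def h}, $h$ is a polynomial in $f$ and $g$ with constant
coefficients, so $h\equiv h(s)=0$ modulo $(t-s)^e$. This proves that
$D_k\mid h$.

In particular, only finitely many points $s$ are zeros of some $D_k$. For
each of them, let $d_s$ be the order of $(f(s),g(s))$ in the group
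$\C^*\times\C^*$, so that $D_k(s)=0$ exactly when $d_s\mid k$. Then
$D_k=1$ for $k\notin\bigcup_s d_s\N$, and if $D_1=1$ then every $d_s$ is
at least $2$. \qed

\medskip

For example, if $f=t$ and $g=t+1$ we may take $n=1$ and $Q=R=1$. Then
$h=t-(t+1)^2=-(t^2+t+1)$, which up to sign is $D_6$.

Note that we may always take $n=\operatorname{lcm}(\deg f,\deg g)$, and
that $\deg h\leq 2n^2$. When $\deg f=\deg g$ this is the bound of
\cite{OP}, with the zeros of $D_k$ now counted with multiplicity. For
unequal degrees their bound on the number of points is smaller.

\section{Sums of roots of unity}\label{sec:sums}

Linear equations in roots of unity were studied by Mann \cite{M} for
rational coefficients, and by Schlickewei \cite{Sc} and Evertse \cite{E}
for complex ones. Their use for locating torsion points is standard, see
for instance \cite{La}. We need much less than these authors prove, and
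obtain it by the familiar device of averaging over Galois conjugates. No
novelty is claimed for the statement or for the device.

\begin{prop}\label{sums}
Given $c_1,\dots,c_m\in\C$, there is an integer $N\geq 1$ such that every
solution of
\begin{equation}\label{linear}
c_1\omega_1+\dots+c_m\omega_m=1
\end{equation}
in roots of unity has $\omega_i^N=1$ for at least one $i$.
\end{prop}

\begin{proof}
Let $K\subset\C$ be the field generated by all roots of unity, and let
$\tau:K\to\Q$ send an element to the average of its conjugates over $\Q$.
This map is $\Q$-linear, being the trace divided by the degree on each
number field in $K$. If $\zeta$ has order $n$, its conjugates are the
$\varphi(n)$ primitive $n$-th roots of unity. Their sum is the value
$\mu(n)$ of the M\"obius function, so $|\tau(\zeta)|\leq 1/\varphi(n)$.

Fix a $K$-linear map $\ell:\C\to K$ with $\ell(1)=1$, and write each
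$\ell(c_i)$ as a finite sum $\sum_j q_{ij}\xi_{ij}$, with $q_{ij}\in\Q$
and $\xi_{ij}$ roots of unity. Applying $\ell$ and then $\tau$ to
\eqref{linear} gives
$$
\sum_{i,j}q_{ij}\,\tau(\xi_{ij}\omega_i)=1 \;.
$$
Hence one of the $\xi_{ij}\omega_i$ has an order $n$ with
$\varphi(n)\leq C$, where $C=\sum|q_{ij}|$. Only finitely many $n$
satisfy this inequality. Take for $N$ a common multiple of these $n$ and
of the orders of all the $\xi_{ij}$.
\end{proof}

\section{Proof of theorem \ref{matrix}}\label{sec:matrix}

A point $s\in\C$ is a zero of $\gcd(A^k-I)$ exactly when $A(s)^k=I$. Let
$S$ be the set of $s$ for which $A(s)$ has finite order. For $s\in S$ the
matrix $A(s)$ is diagonalizable and its eigenvalues are roots of unity.
We begin by showing that $S$ is finite. Let $\chi\in\C[t][X]$ be the
characteristic polynomial of $A$.

Suppose that (1) holds. Let $\chi_0\in\C[t][X]$ be the product of the
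distinct monic irreducible factors of $\chi$, and put $B=\chi_0(A)$. Then
$B^r=0$ by the Cayley--Hamilton theorem, while $B\neq 0$ because $\chi_0$
has simple roots and $A$ is not diagonalizable. For $s\in S$, the
nilpotent matrix $B(s)$ is a polynomial in $A(s)$, hence diagonalizable,
hence zero. So $S$ lies in the zero set of a nonzero entry of $B$.

Suppose that (2) holds, with independent eigenvalues
$\lambda_1,\lambda_2$. They lie in a field of transcendence degree one
over $\C$, so they satisfy a nontrivial polynomial relation over $\C$.
Dividing it by one of its terms, we obtain
\begin{equation}\label{relation}
c_1u_1+\dots+c_mu_m=1,\qquad u_i=\lambda_1^{a_i}\lambda_2^{b_i},
\end{equation}
where $c_i\in\C$ and the $(a_i,b_i)\in\Z^2$ are nonzero. Take $N$ from
Proposition~\ref{sums} and put $w=\prod_i(u_i^N-1)$. By independence
$w\neq 0$. Clearing denominators in the minimal polynomial of $w$ over
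$\C(t)$ therefore gives
\begin{equation}\label{min poly}
p_0+p_1w+\dots+p_ew^e=0,\qquad p_j\in\C[t],\quad p_0\neq 0 \;.
\end{equation}

Now let $s\in S$. As $\lambda_1,\lambda_2$ are roots of the monic
polynomial $\chi$, the ring $\C[t,\lambda_1,\lambda_2]$ is integral over
$\C[t]$. By the lying-over theorem, evaluation at $s$ extends to a
homomorphism $\psi$ from this ring to $\C$. The numbers $\psi(\lambda_1)$
and $\psi(\lambda_2)$ are eigenvalues of $A(s)$, so they are roots of
unity, and $\psi$ extends further to
$\C[t,\lambda_1^{\pm1},\lambda_2^{\pm1}]$. Applying $\psi$ to
\eqref{relation} gives a solution of \eqref{linear} in roots of unity, so
$\psi(w)=0$ by the choice of $N$. Then \eqref{min poly} gives $p_0(s)=0$.
Thus $S$ is finite in this case too.

It remains to control multiplicities. For $s\in S$ let $d=d_s$ be the
order of $A(s)$, so that $s$ is a zero of $\gcd(A^k-I)$ exactly when
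$k=jd$ for some $j\geq 1$. For such $k$,
$$
A^k-I=(A^d-I)\,U,\qquad U=I+A^d+\dots+A^{(j-1)d} \;.
$$
Since $U(s)=jI$, the entries of both $U$ and $U^{-1}$ are regular at $s$.
So $\gcd(A^k-I)$ and $\gcd(A^d-I)$ vanish to the same order at $s$. It
follows that every $\gcd(A^k-I)$ divides
$$
h=\prod_{s\in S}\gcd(A^{d_s}-I) \;.
$$
Here $h\neq 0$, as $A^{d_s}=I$ would force $S=\C$.

Finally, $A^k$ is primitive for $k\notin\bigcup_{s\in S}d_s\N$, and if
$A$ is primitive then every $d_s$ is at least $2$. \qed

\begin{thebibliography}{CMZ}

\bibitem[AR]{AR}
Ailon, N. and Rudnick, Z. Torsion points on curves and common divisors of
$a^k-1$ and $b^k-1$, Acta Arith. 113 (2004), 31--38.

\bibitem[BS]{BS}
Beukers, F. and Smyth, C. J. Cyclotomic points on curves, in {\em Number
theory for the millennium, I}, A K Peters, 2002, 67--85.

\bibitem[CMZ]{CMZ}
Corvaja, P., Masser, D. and Zannier, U. Sharpening `Manin--Mumford' for
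certain algebraic groups of dimension 2, Enseign. Math. 59 (2013),
225--269.

\bibitem[E]{E}
Evertse, J.-H. The number of solutions of linear equations in roots of
unity, Acta Arith. 89 (1999), 45--51.

\bibitem[L]{L}
Lang, S. Division points on curves, Ann. Mat. Pura Appl. (4) 70 (1965),
229--234.

\bibitem[La]{La}
Laurent, M. \'Equations diophantiennes exponentielles, Invent. Math. 78
(1984), 299--327.

\bibitem[M]{M}
Mann, H. B. On linear relations between roots of unity, Mathematika 12
(1965), 107--117.

\bibitem[OP]{OP}
Orevkov, S. and Pakovich, F. On intersection of lemniscates of rational
functions, arXiv:2309.04983.

\bibitem[PS]{PS}
Pakovich, F. and Shparlinski, I. E. Level curves of rational functions
and unimodular points on rational curves, Proc. Amer. Math. Soc. 148
(2020), 1829--1833.

\bibitem[Sc]{Sc}
Schlickewei, H. P. Equations in roots of unity, Acta Arith. 76 (1996),
99--108.

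\bibitem[S]{S}
Schmidt, H. A short note on Manin--Mumford, arXiv:2003.01689.

\end{thebibliography}
\end{document}
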